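\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}

\title{Does fragmentation factorize when the rapidity gap is filled in?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perturbative proofs of factorization need large rapidity differences, which hadronization does not provide. I prove factorization, with no expansion in the coupling or in the number of hadrons, in a confining $(1+1)$-dimensional gauge theory with massless quarks and interacting hadrons. The inputs are its higher-spin conservation laws and the Euclidean operator product expansion. The multiplicity grows at least as fast as $\ln Q$. Nevertheless the two jets in annihilation become independent, and the same fragmentation functions govern deeply inelastic scattering. They obey the standard light-front definition, and corrections to moments are suppressed by a power of $m/Q$. Two moments are given in closed form as functions of the coupling. The factorization proof also covers the eight hadrons of the magnetic Ising field theory. It does not cover QCD.
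\end{abstract}

\section{Introduction}

A factorization theorem asserts that the hadrons in a jet are described by universal fragmentation functions (ffs), which have an operator definition \cite{CS,book}. The ffs are non-perturbative, but the theorem is derived one Feynman graph at a time.

Collins \cite{Collins} identified a specific gap in the derivation. Its approximations need large rapidity differences between subgraphs. String hadronization instead populates the whole rapidity range, of length $\ln(Q^2/m^2)$, with a mean spacing $\delta y$ of order unity. The errors of the approximations are then powers of $e^{-\delta y}$ rather than of $m/Q$, and the limit $Q\to\infty$ need not commute with the sum over graphs. He left open whether factorization and the definition of the ffs survive. Collins and Rogers later determined which graphs can represent a string \cite{CR1}. They also pointed out that the quark state in the definition of an ff cannot be expanded in ordinary hadronic states \cite{CR2}.

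The exact results that I know of avoid part of the difficulty. In the massless Schwinger model the gap is filled, but the hadrons are free \cite{CKS}. In the 't~Hooft model at lowest order in $1/N$, only a fixed number of mesons is produced \cite{Einhorn,JMX}. For the massive Schwinger model there are numerical calculations \cite{GZ}. Recent work formulates hadronization in terms of detector operators and their matching to short-distance operators \cite{GLM,HSZ}, and simulates energy and charge detectors in two-dimensional gauge theories \cite{DL}.

In this paper I settle the question in a gauge theory where the gap is filled and the hadrons also interact, at finite coupling. Factorization holds for all multi-hadron distributions in the jets, the standard definition is correct, and the corrections to moments are powers of $m/Q$.

The method extends the reasoning behind the momentum sum rule \cite{CS} and energy correlators \cite{HM}: a conserved quantity carried by the final state can be evaluated at the hard vertex. The new observation is that in an integrable theory these quantities determine the entire hadronic content of a jet. Factorization then reduces to a property of Euclidean correlators of local operators. This also marks the limit of the method, since QCD has no such charges.

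\section{Confining theories with interacting hadrons}

\subsection{A gauge theory}

Consider one massless quark in $1+1$ dimensions, with
\begin{equation}
 \mathcal L=\bar\psi\, i\gamma^\mu(\partial_\mu+ieA_\mu)\psi+E\,F_{01}-U(E),
 \qquad U(E)=\frac{\cosh\lambda E-1}{\lambda^2}.
\label{eq:L}
\end{equation}
The auxiliary field $E$ is the electric field. This is one of the generalized Schwinger models of Douglas, Li and Staudacher \cite{DLS}, and $\lambda\to0$ gives the ordinary one. A separating quark and antiquark are joined by a flux tube, which breaks by pair production.

After bosonization, Gauss's law gives $E=e\phi/\sqrt\pi$, and $U$ becomes the potential for $\phi$ \cite{DLS}. So (\ref{eq:L}) is the sinh-Gordon model with coupling $\beta=\lambda e/\sqrt\pi$. Define
\begin{equation}
 b^2=\frac{\beta^2}{8\pi},\qquad \nu=\frac{b^2}{1+b^2},\qquad \kappa=\frac1{\nu(1-\nu)},
\end{equation}
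and take $0<b<1$. There are no quarks in the spectrum. There is one neutral hadron, of mass $m$, whose two-body $S$-matrix is $(\sinh\theta-i\sin\pi\nu)/(\sinh\theta+i\sin\pi\nu)$.

The hard vertex is the scalar current $O=\bar\psi\psi\propto\cos(2\sqrt\pi\phi)$. It is the analog of the electromagnetic current in QCD, since at short distances it creates a quark and an antiquark moving in opposite directions.

\subsection{Properties used in the proof}
\label{sec:inputs}

I use $p^\pm=p^0\pm p^1$, and $m$ always denotes the lightest hadron mass.

\begin{enumerate}
\item[(i)] The theory is unitary and massive, with finitely many hadron species $a$, of masses $m_a$. The hadronic out states $|X\rangle$ are complete.

\item[(ii)] For infinitely many odd $s$ there are conserved charges $I_s$, integrals of local densities, with $I_1=P^+$. They annihilate the vacuum, and
\begin{equation}
 I_s|X\rangle=\sum_{i\in X}\chi^{(s)}_{a_i}\left(\frac{m\,p_i^+}{m_{a_i}}\right)^{s}|X\rangle .
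\label{eq:I}
\end{equation}
The $\chi_a^{(s)}$ are real and bounded, and no non-trivial linear combination $\sum_a n_a\chi_a^{(s)}$ tends to zero as $s\to\infty$. Parity gives charges $\bar I_s$, with $p^-$ in place of $p^+$.

\item[(iii)] Local operators have an operator product expansion (OPE) at small Euclidean separation $r$. In each channel of given spin the leading term is that of free massless quarks. The remainder is smaller by $O((mr)^\gamma)$, with $\gamma>0$. In the free theory $I_s$ acts only on right-moving fields, and $\bar I_s$ only on left-moving fields.
\end{enumerate}

These are standard properties of the models, and I take them from the literature at the usual level of rigor of quantum field theory. None says anything about how a string hadronizes. For (\ref{eq:L}) there is a charge for every odd $s$, with $\chi^{(s)}=1$ \cite{FF,BLZ}. For (iii), see \cite{OPE}. The first correction to the OPE comes from the interaction term in the Lagrangian, whose expectation value is of order $m^2$. Allowing for logarithms, $\gamma$ can be any number below 2.

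A second example is the critical Ising theory in a magnetic field \cite{Zam}. Its quark is a Majorana fermion, which the field confines \cite{MW}, and $O$ is again the mass operator. There are eight hadrons, and the spins $s$ are the integers coprime to 30. The vector $\chi^{(s)}$ is the eigenvector of the $E_8$ incidence matrix with eigenvalue $2\cos(\pi s/30)$ \cite{E8}. These vectors are periodic in $s$ and include a basis, so (ii) holds.

\section{Proof of factorization}

\subsection{Overview}

The steps are:
\begin{enumerate}
\item Every continuous observable of a jet is approximated by polynomials in the charges, uniformly in the number of hadrons.
\item A cross section weighted by such a polynomial is written as a correlator of two local operators.
\item The OPE factorizes this correlator.
\item Positivity of the cross section controls the error made in step 1.
\end{enumerate}

\subsection{The charges determine the jet}

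For a final state of total momentum $p_X$, give \emph{every} hadron the two fractions $z_i=p_i^+/p_X^+$ and $\bar z_i=p_i^-/p_X^-$. Let $\xi(X)$ be the list of species and fractions $z_i$, and let $\bar\xi(X)$ be the corresponding list with the $\bar z_i$. No division of the final state between the jets is needed, since a central hadron simply has both fractions small.

Let $\Xi$ be the set of all lists that consist of a sequence $z_{a,1}\ge z_{a,2}\ge\dots\ge0$ for each species, with $\sum_{a,j}z_{a,j}\le1$. Convergence in $\Xi$ means convergence of each entry, and this makes $\Xi$ compact. (For one species, this is Kingman's space of partitions \cite{Kingman}.)

Since $z_{a,j}\le 1/j$, the following functions are continuous on $\Xi$:
\begin{equation}
 N_a[f](\xi)=\sum_j f(z_{a,j}),
 \qquad
 u_s(\xi)=\sum_{a,j}\chi_a^{(s)}\left(\frac{m\,z_{a,j}}{m_a}\right)^s\quad(s>1).
\end{equation}
Here $f$ is continuous and vanishes near $z=0$. Products of the $N_a[f]$ give the multi-hadron inclusive distributions. I set $u_1=1$, so that $I_s=(p_X^+)^s\,u_s(\xi(X))$ for every $s$.

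\begin{lemma}
Every continuous function on $\Xi$ is a uniform limit of polynomials in the $u_s$.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, it suffices to show that the $u_s$ separate points. Suppose that $\xi\ne\xi'$ have the same $u_s$. Label each entry by $\omega=mz/m_a$. Only finitely many entries exceed any positive value. So there is a largest $\omega_*>0$ at which the lists differ, say by $n_a$ hadrons of species $a$. All smaller entries obey $\omega\le\rho\,\omega_*$ for some $\rho<1$, and their sum over both lists is at most 2. Hence
\begin{equation}
 0=\frac{u_s(\xi)-u_s(\xi')}{\omega_*^s}=\sum_a n_a\chi_a^{(s)}+O(\rho^{s-1}/\omega_*).
\end{equation}
The limit $s\to\infty$ contradicts (ii).
\end{proof}

For a product $A=I_{s_1}\cdots I_{s_l}$, write $S=\sum_j s_j$ for its spin, and $u_A=u_{s_1}\cdots u_{s_l}$. In the free theory, let $|k\rangle$ be a right-moving quark with plus momentum $k$. Translation and scale invariance give
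\begin{equation}
 \langle k'|A|k\rangle=M_A\,k^S\,\langle k'|k\rangle ,
\label{eq:M}
\end{equation}
which defines the numbers $M_A$. Extra factors of $I_1$ do not change $M_A$. By charge conjugation and parity, the same numbers apply to antiquarks and to left-movers.

\subsection{Annihilation}

As with the total cross section, I average over the total momentum. Let $w$ be a non-negative window function. For an observable $H(\xi,\bar\xi)$ define
\begin{equation}
 \sigma_Q[H]=\sum_X|\langle X|O(0)|0\rangle|^2\,
 w\!\left(\frac{p_X^+}{Q},\frac{p_X^-}{Q}\right)H\bigl(\xi(X),\bar\xi(X)\bigr),
 \qquad
 \langle H\rangle_Q=\frac{\sigma_Q[H]}{\sigma_Q[1]} .
\end{equation}
A \emph{compact} window is continuous and not identically zero, with compact support in $(0,\infty)^2$. It can be arbitrarily narrow. I also use the windows $w_n=(k^+k^-)^n e^{-n(k^++k^-)}$, $n\geq1$, which peak at $k^\pm=1$.

\begin{theorem}
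\label{th:ann}
Given (i)--(iii), there is a unique probability distribution $\mu$ on $\Xi$ such that $\int u_A\,\dd\mu=M_A$ for all $A$. For every compact window and every continuous $H$,
\begin{equation}
 \lim_{Q\to\infty}\langle H\rangle_Q=\int H(\xi,\bar\xi)\,\dd\mu(\xi)\,\dd\mu(\bar\xi).
\label{eq:fact}
\end{equation}
If $H$ is a polynomial in the $u_s(\xi)$ and $u_s(\bar\xi)$, of spin at most $n$ in each, then (\ref{eq:fact}) also holds for the window $w_n$, with error $O((m/Q)^\gamma)$.
\end{theorem}

In particular, define the ffs, as measures on $0<z\le1$, by $\int f(z)D_a(z)\,\dd z=\int N_a[f]\,\dd\mu$. Then the two-particle-inclusive cross section has the usual form,
\begin{equation}
 \frac1\sigma\frac{\dd\sigma_{aa'}}{\dd z\,\dd\bar z}\longrightarrow D_a(z)\,D_{a'}(\bar z),
\end{equation}
in the sense of distributions.

\begin{proof}
Let $A$ be a product of the $I_s$, of spin $S$, and $B$ a product of the $\bar I_s$, of spin $\bar S$. Let $O_{AB}$ be the nested commutator of all their factors with $O$. It is a local operator. Because the charges annihilate the vacuum, $O_{AB}|0\rangle=AB\,O|0\rangle$. By (i) and (ii), for $\alpha,\bar\alpha>0$,
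\begin{align}
 G_{AB}(\alpha,\bar\alpha)
 &\equiv\sum_X|\langle X|O|0\rangle|^2\,(p_X^+)^S(p_X^-)^{\bar S}\,u_A(\xi)\,u_B(\bar\xi)\,e^{-\alpha p_X^+-\bar\alpha p_X^-}
 \nonumber\\
 &=\langle0|O\,e^{-\alpha P^+-\bar\alpha P^-}O_{AB}|0\rangle .
\label{eq:G}
\end{align}
This is exact, and includes final states of every multiplicity.

For $\alpha=\bar\alpha$, Eq.\ (\ref{eq:G}) is a two-point function at Euclidean separation $2\alpha$. A boost reduces the general case to this one, with $r=2\sqrt{\alpha\bar\alpha}$. So (iii) applies. In the free theory, each term of $O$ is a right-moving quark field times a left-moving one. Each field creates the states $|k\rangle$ with a flat weight $\dd k$. The operator $A$ acts on the first field only, and $B$ on the second. Therefore
\begin{equation}
 G_{AB}=\frac{h\,S!\,\bar S!}{\alpha^{S+1}\bar\alpha^{\bar S+1}}
 \Bigl[M_AM_B+O\bigl((m^2\alpha\bar\alpha)^{\gamma/2}\bigr)\Bigr],
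\label{eq:OPE}
\end{equation}
where $h>0$ is independent of $A$ and $B$.

For the window $w_n$, pad $A$ and $B$ with factors of $P^\pm$ until $S=\bar S=n$, and set $\alpha=\bar\alpha=n/Q$. Dividing by the case $A=(P^+)^n$, $B=(P^-)^n$ gives
\begin{equation}
 \langle u_A(\xi)u_B(\bar\xi)\rangle_Q=M_AM_B+O((m/Q)^\gamma).
\label{eq:rate}
\end{equation}

For a compact window I use Karamata's argument. Put $k^\pm=p_X^\pm/Q$. The terms in $Q^{-S-\bar S-2}\,G_{AB}(1/Q,1/Q)$ define a signed measure in $(k^+,k^-)$. Its total variation stays bounded as $Q\to\infty$, because $u_Au_B$ is bounded and (\ref{eq:OPE}) applies also with $A=(P^+)^S$, $B=(P^-)^{\bar S}$. By (\ref{eq:OPE}), its integral with any polynomial in $e^{-k^+}$ and $e^{-k^-}$ converges to the integral with
\[
 h\,M_AM_B\,(k^+)^S(k^-)^{\bar S}e^{-k^+-k^-}\dd k^+\dd k^- .
\]
Such polynomials uniformly approximate $w\,e^{k^++k^-}(k^+)^{-S}(k^-)^{-\bar S}$. Hence
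\begin{equation}
 Q^{-2}\,\sigma_Q[u_A(\xi)u_B(\bar\xi)]\longrightarrow h\,M_AM_B\int w\,\dd k^+\dd k^- .
\label{eq:lim}
\end{equation}

At every $Q$, the map $H\mapsto\langle H\rangle_Q$ is positive and normalized, so $|\langle H\rangle_Q|\le\sup|H|$. By the Lemma, convergence for polynomials therefore implies convergence for all continuous $H$. For $H$ depending only on $\xi$, the limit is a positive normalized functional. By the Riesz theorem it is the integral with a probability distribution $\mu$, whose moments are the $M_A$. The Lemma makes $\mu$ unique. Finally, (\ref{eq:lim}) proves (\ref{eq:fact}) for polynomials, and hence for all continuous $H$, and (\ref{eq:rate}) is the error estimate.
\end{proof}

\subsection{The operator definition}

The standard ff is the expectation value of the hadron number operator in the state made by a light-front quark creation operator \cite{CS,book,CR2}. The Wilson line lies in the null plane, and it is unity in the gauge $A^+=0$. Since this state is not hadronic \cite{CR2}, one must say how the number operator acts on it.

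In light-front quantization the right-moving quark field has free anticommutators on the null plane, and $I_s$ is the integral of its free-theory density over that plane. So the charges act on the light-front quark state, and (\ref{eq:M}) gives their matrix elements at the full coupling.

By the Lemma, $N_a[f]$ is a uniform limit of polynomials $H_n$ in the $u_s$. On hadronic states this is the operator identity
\begin{equation}
 N_a[f]=\lim_{n\to\infty}H_n\bigl(\{I_s/(P^+)^s\}\bigr).
\label{eq:N}
\end{equation}
Now apply the right-hand side to a normalized wave packet $|\Psi\rangle$ of the states $|k\rangle$. By (\ref{eq:M}) and Theorem~\ref{th:ann},
\begin{equation}
 \bigl\|(H_n-H_{n'})|\Psi\rangle\bigr\|^2=\int|H_n-H_{n'}|^2\,\dd\mu\longrightarrow0 .
\end{equation}
So the limit exists on the quark state, and it is independent of the approximating sequence. Its expectation value is $\int N_a[f]\,\dd\mu=\int fD_a\,\dd z$. Thus the operator definition gives exactly the ffs that appear in the cross section. The same argument applies to multi-hadron ffs.

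One may instead postulate, as in \cite{CR2}, a complete set of out states that includes bound states of the Wilson line at $z=0$. If the charges remain additive on these states, the answer is the same. The extra particles contribute to no $u_s$, so the distribution has moments $M_A$, and it equals $\mu$.

\subsection{Deeply inelastic scattering}

To test universality, take a target of momentum $p$ and mass $M$, and a momentum transfer with $q^+>0>q^-$. Let $Q^2=-q^+q^-$ and $x=-q^-/p^-$, which is the Bjorken variable up to $O(m^2/Q^2)$. For an observable $H$ of the current jet, define
\begin{equation}
 W_H(x,Q^2)=\sum_X(2\pi)^2\delta^{(2)}(p+q-p_X)\,|\langle X|O(0)|p\rangle|^2\,H(\xi(X)).
\end{equation}
Then $W_1$ is the inclusive structure function, whose large-$Q$ limit is proportional to the parton density. I need one more standard input: forward amplitudes of local operators obey fixed-$Q^2$ dispersion relations with finitely many subtractions. No average over $Q$ is needed.

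\begin{theorem}
\label{th:dis}
Let $H$ be continuous on $\Xi$, and let $g(x)$ be continuous and vanish near $x=0$. Then, with the $\mu$ of Theorem~\ref{th:ann},
\begin{equation}
 \lim_{Q\to\infty}\int_0^1\dd x\,g(x)\left[W_H(x,Q^2)-W_1(x,Q^2)\int H\,\dd\mu\right]=0 .
\label{eq:sidis}
\end{equation}
For polynomial $H$, and $g=x^{n-1}$ with $n$ even and large enough, the integral is $O((m/Q)^\gamma)$.
\end{theorem}

\begin{proof}
Let $O_A$ be the nested commutator of the factors of $A$ with $O$. Then
\begin{equation}
 \langle X|O_A|p\rangle=\prod_j\bigl[I_{s_j}(X)-I_{s_j}(p)\bigr]\,\langle X|O|p\rangle .
\end{equation}
Since $p^+/q^+=xM^2/Q^2$, the product equals $(q^+)^S[u_A(\xi(X))+O(m^2/Q^2)]$, uniformly in $X$. Consider
\begin{equation}
 t_A=\frac{i}{(q^+)^S}\int\dd^2r\,e^{iq\cdot r}\langle p|T\,O(r)\,O_A(0)|p\rangle_{\rm conn},
\end{equation}
a function of $Q^2$ and $\omega=1/x$. We have $(p+q)^2=(1-x)(M^2+Q^2/x)$. So its singularities lie on the real axis, at $|\omega|\ge1$ and $|\omega|\le M^2/Q^2$. Because each $s_j$ is odd, the crossed-channel cut is the mirror image of the direct one.

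Let $t_{A,n}$ be the coefficient of $\omega^n$ in the Laurent series in the annulus between the singularities. For even $n$ exceeding the number of subtractions, expanding the contour gives
\begin{equation}
 t_{A,n}=\frac1\pi\int_0^1\dd x\,x^{n-1}\bigl[W_{u_A}+O(m^2/Q^2)\,W_1\bigr].
\end{equation}

The circle $|\omega|=M/Q$ lies in the annulus, and it consists of Euclidean $q$ in the target rest frame. So $t_{A,n}$ is the spin-$n$ channel of the OPE. In the leading term the right-moving fields are contracted with each other, leaving a left-moving bilinear. By (\ref{eq:M}), the insertion of $A$ multiplies this contraction by $M_A(q^+)^S$, up to contact terms that affect only finitely many $n$. Thus $t_{A,n}=M_At_{1,n}+O((m/Q)^\gamma)$, while $t_{1,n}$ stays bounded. This proves the last statement.

For the first statement, $g(x)/x^{n-1}$ is a uniform limit of polynomials in $x^2$, and $H$ is a uniform limit of polynomials in the $u_s$. The errors of both approximations are uniform in $Q$, because $|W_H|\le\sup|H|\,W_1$ and $\int x^{n-1}W_1\,\dd x$ is bounded.
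\end{proof}

\section{Is the rapidity gap really filled in?}

The theorems would not answer the objection of \cite{Collins} if the final states consisted of two isolated clusters. For the gauge theory this can be excluded by using the exact amplitudes.

\begin{theorem}
\label{th:gap}
In the theory (\ref{eq:L}), for every $\epsilon>0$ there is a $c>0$ such that final states with fewer than $c\ln(Q^2/m^2)$ hadrons make up a fraction $O((m/Q)^{2-\epsilon})$ of $\sigma_Q[1]$.
\end{theorem}

At most $2/z_0$ hadrons have $z$ or $\bar z$ above $z_0$. So almost all the hadrons lie between the jets, with a mean spacing $\delta y$ that stays bounded. Moreover, each fixed multiplicity contributes zero in the limit. The limit $Q\to\infty$ therefore fails to commute with the sum over multiplicities.

The proof treats the amplitude as a gas in rapidity \cite{CM}, bounds it term by term as Kozlowski does \cite{Koz}, and uses Onsager's device of smearing the particles \cite{Onsager}. Constants $C$ depend only on the coupling.

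\begin{proof}
The $n$-hadron form factors of $e^{\pm2i\sqrt\pi\phi}$ are \cite{formf,Koz}
\begin{equation}
 F_n=F_0\prod_{i<j}F(\theta_{ij})\sum_{l\in\{0,1\}^n}\prod_i c_{l_i}
 \prod_{i<j}\left[1-i(l_i-l_j)\frac{\sin\pi\nu}{\sinh\theta_{ij}}\right].
\label{eq:FF}
\end{equation}
Here $\theta_{ij}$ are rapidity differences, $F_0$, $c_0$ and $c_1$ are constants, and
\begin{equation}
 \ln F(\theta)=-\int_0^\infty\frac{\dd t}{t}\,\frac{K(t)\cos[t(i\pi-\theta)/\pi]}{1+\cosh t},
 \qquad
 K(t)=\frac{2\sinh\frac{\nu t}2\sinh\frac{(1-\nu)t}2}{\sinh\frac t2}.
\end{equation}
The function $F$ obeys $F(\theta)F(\theta+i\pi)=\sinh\theta/(\sinh\theta+i\sin\pi\nu)$. Define
\begin{equation}
 \ell(\theta)=\int_0^\infty\frac{\dd t}{t}\,\frac{K(t)}{1+\cosh t}\cos\frac{t\theta}\pi,
 \qquad
 v_\eta(\theta)=\int_0^\infty\frac{\dd t}{t}\,\hat v(t)\,e^{-\eta t}\cos\frac{t\theta}\pi,
\end{equation}
where $\hat v=K\tanh^2(t/2)$. In one term of (\ref{eq:FF}), a pair with $l_i\ne l_j$ contributes the modulus $e^{\ell}$, and a pair with $l_i=l_j$ contributes $e^{-\ell-v_0}$. So the squared modulus of the term is at most
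\begin{equation}
 |F_0|^2C^n\exp\Bigl[-\sum_{i\ne j}(-1)^{l_i+l_j}\ell(\theta_{ij})-\sum_{i\ne j,\;l_i=l_j}v_0(\theta_{ij})\Bigr].
\label{eq:gas}
\end{equation}
The first sum is at least $-n\ell(0)$, because $\ell$ has a positive Fourier transform.

For the second sum, note that $0\le\hat v\le\min(1,t^2/4)$, and that $1-\hat v$ and its derivatives decay exponentially. For $0<\eta\le2$ it follows that $v_\eta(0)\le C+\ln(1/\eta)$. Also,
\begin{equation}
 \partial_\eta v_\eta=-\frac{\eta}{\eta^2+\theta^2/\pi^2}
 +\int_0^\infty\dd t\,(1-\hat v)\,e^{-\eta t}\cos\frac{t\theta}\pi
 \le\frac{C}{1+\theta^2},
\end{equation}
by two integrations by parts. Thus $v_0\ge v_\eta-C\eta/(1+\theta^2)$.

Choose $\eta_i=1/\rho_i$, with $\rho_i=\sum_{j=1}^n(1+\theta_{ij}^2)^{-1}\ge1$. Within each class of equal $l_i$,
\begin{equation}
 \sum_{i,j}v_{\eta_i+\eta_j}(\theta_{ij})
 =\int_0^\infty\frac{\dd t}{t}\,\hat v(t)\Bigl|\sum_ie^{-\eta_it+it\theta_i/\pi}\Bigr|^2\ge0 .
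\end{equation}
Hence the second sum in (\ref{eq:gas}) is at least
\[
 -\sum_iv_{2\eta_i}(0)-2C\sum_i\eta_i\rho_i\ge-\sum_i\ln\rho_i-C'n .
\]
There are $2^n$ terms in (\ref{eq:FF}), so
\begin{equation}
 |F_n|^2\le |F_0|^2\,C^n\prod_i\rho_i .
\end{equation}

Each window is bounded by a constant times $\prod_ie^{-(m/Q)\cosh\theta_i}$. Put
\[
 \Lambda=\int\dd\theta\,e^{-(m/Q)\cosh\theta}=\ln(Q^2/m^2)+O(1).
\]
Expand $\prod_i\rho_i$ as a sum over maps $i\mapsto j(i)$. Each connected component of such a map has one cycle. Dropping one factor from each cycle can only increase the integrand, and it leaves a rooted forest. At most $2^n$ maps give the same forest, since the dropped edge has one choice for each vertex of its tree.

Integration over the rapidities gives at most $\Lambda$ for each root, and $\pi$ for each other vertex. By Cayley's formula the sum over rooted forests is $\Lambda(\Lambda+\pi n)^{n-1}$. So, up to an overall constant, the $n$-hadron part of $\sigma_Q[1]$ is at most $C^n(\Lambda+\pi n)^n/n!$. For small $c$, the sum over $n\le c\Lambda$ is then at most a constant times
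\begin{equation}
 \sum_{n\le c\Lambda}\frac{(C_1\Lambda)^n}{n!}\le\exp\bigl[c\Lambda\ln(eC_1/c)\bigr],
\end{equation}
with $C_1$ independent of $c$. Choose $c$ so that $c\ln(eC_1/c)<\epsilon/2$. The result is $O((Q/m)^\epsilon)$, whereas $\sigma_Q[1]$ grows as $Q^2$ by (\ref{eq:OPE}) and (\ref{eq:lim}).
\end{proof}

\section{What is the fragmentation function?}

\subsection{Exact moments}

In the gauge theory, Theorem~\ref{th:ann} gives $M_s\equiv M_{I_s}=\int_0^1z^sD(z)\,\dd z$ for odd $s\ge3$. These moments determine $D$. Explicitly, Bernstein's polynomials in $z^2$ give, for continuous $f$,
\begin{equation}
 \int_0^1f(z)\,z^3D(z)\,\dd z=\lim_{n\to\infty}\sum_{k=0}^n\sum_{j=0}^{n-k}(-1)^j\binom nk\binom{n-k}j f\bigl(\sqrt{k/n}\bigr)\,M_{2k+2j+3}.
\end{equation}

Let $y$ be the null coordinate conjugate to $P^+$, and let $J(y)$ be $2\pi$ times the quark density. The charges are normal-ordered polynomials in $J$ and its derivatives \cite{FF,BLZ}:
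\begin{equation}
 I_s=\mathcal N_s\int\frac{\dd y}{2\pi}:\!(J^2/2)^{(s+1)/2}+\dots\!: .
\end{equation}
In bosonized form, $e^{-P^+/2}\psi^\dagger(0)|0\rangle$ is a coherent state with mean field $J_0(y)=1/(y^2+\tfrac14)$. Its momentum distribution is $e^{-k}\dd k$. Comparison with (\ref{eq:M}) gives
\begin{equation}
 \int_0^1z^sD(z)\,\dd z=\frac1{s!}\,I_s[J_0],
\label{eq:mom}
\end{equation}
where $I_s[J_0]$ is the classical value of the normal-ordered expression.

The normalization that corresponds to (\ref{eq:I}) is
\begin{equation}
 \mathcal N_s=\frac{s}{\left(\frac{s+1}2\right)!}\,
 \frac{\Gamma\bigl(\frac{s\nu}2\bigr)\Gamma\bigl(\frac{s(1-\nu)}2\bigr)}{G}
 \left(\frac{16\pi\kappa}{G^2}\right)^{(s-1)/2},
 \qquad
 G=\Gamma\bigl(\tfrac\nu2\bigr)\Gamma\bigl(\tfrac{1-\nu}2\bigr).
\label{eq:norm}
\end{equation}
This is the Bethe-ansatz result of \cite{Luk}, in the present notation. (The charge normalized on particles is $\frac s2m^sC_n\mathbb I_{2n-1}$ there, with $s=2n-1$.) The theorems do not depend on it.

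The first two charges are
\begin{equation}
 I_3=\mathcal N_3\int\frac{\dd y}{8\pi}:\!J^4+d_0J'^2\!:\,,
 \qquad
 I_5=\mathcal N_5\int\frac{\dd y}{16\pi}:\!J^6+d_1J^2J'^2+d_2J''^2\!:\,.
\end{equation}
They commute with $P^-$ when the simple pole in the OPE of each density with $e^{\pm\beta\phi}$ is a total derivative. With $\zeta=-2b^2$, Wick's theorem turns this condition into
\begin{align}
 d_0\zeta&=6\zeta-\zeta^2-4,\nonumber\\
 d_1\bigl(2-\tfrac83\zeta+\tfrac58\zeta^2\bigr)+5d_2\zeta&=5\zeta^2-\tfrac58\zeta^3,\\
 d_1\bigl(2\zeta-\tfrac53\zeta^2+\tfrac14\zeta^3\bigr)+2d_2\zeta^2&=-24+60\zeta-30\zeta^2+5\zeta^3-\tfrac14\zeta^4.\nonumber
\end{align}
Since $\zeta+4/\zeta=4-2\kappa$, the solution is
\[
 d_0=2(\kappa+1),\qquad d_1=10(\kappa+2),\qquad d_2=2\kappa^2+\tfrac{16}3\kappa+\tfrac{19}6 .
\]
The integrals of $J_0^4$, $J_0'^2$, $J_0^6$, $J_0^2J_0'^2$ and $J_0''^2$ are $40\pi$, $8\pi$, $504\pi$, $56\pi$ and $96\pi$. So
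\begin{equation}
 \int_0^1z^3D\,\dd z=\mathcal N_3\,\frac{2\kappa+7}6,
 \qquad
 \int_0^1z^5D\,\dd z=\mathcal N_5\,\frac{24\kappa^2+134\kappa+241}{240}.
\end{equation}
As $b\to0$ these become $1/3$ and $1/5$, the moments of the Schwinger-model plateau $D=1/z$. As $b\to1$ they become about $0.498$ and $0.341$. The hadronic interactions thus change the ff substantially.

\subsection{A check against Feynman graphs}

The charges and their normalization can be tested on the state that $\phi$ creates, which on the null plane is one quantum of $J$. The formulas above give
\begin{align}
 \Bigl\langle\sum_iz_i^3\Bigr\rangle&=\tfrac12d_0\,\mathcal N_3=1-\Bigl(5-\frac{\pi^2}2\Bigr)\nu^2+O(\nu^3),\nonumber\\
 \Bigl\langle\sum_iz_i^5\Bigr\rangle&=\tfrac14d_2\,\mathcal N_5=1-\Bigl(\frac{595}{36}-\frac{5\pi^2}3\Bigr)\nu^2+O(\nu^3).
\label{eq:check}
\end{align}

In perturbation theory the first correction is from three hadrons, with amplitude $m^2\beta^2/(p_X^2-m^2)$. Put $\Pi=z_1z_2z_3$ and $R=(1-z_1)(1-z_2)(1-z_3)$. The probability is $\frac23\nu^2\,(\Pi/R^2)\,\dd z_1\dd z_2$, and
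\[
 1-\sum_iz_i^3=3R,\qquad 1-\sum_iz_i^5=5R\,(1-R-\Pi).
\]
The required integrals over $z_1+z_2+z_3=1$ are
\begin{equation}
 \int\frac\Pi R=\frac52-\frac{\pi^2}4,\qquad
 \int\Pi=\frac1{120},\qquad
 \int\frac{\Pi^2}R=\frac{\pi^2}4-\frac{37}{15}.
\end{equation}
They reproduce both lines of (\ref{eq:check}).

\section{Discussion}

In the theory (\ref{eq:L}), the situation described in \cite{Collins} does occur. The mean rapidity spacing stays bounded, and the large-$Q$ limit cannot be taken one multiplicity at a time. Even so, the jets are independent, the ffs are the same in two different processes, and the operator definition gives them correctly. No error of order $e^{-\delta y}$ arises, because no approximation is made to an individual amplitude. The sum over final states is done exactly, before the limit is taken.

It follows that a filled rapidity gap, even with interacting hadrons, is not in itself an obstruction to factorization. The result does not establish factorization in QCD. The models have no transverse momentum, no DGLAP evolution and no inelastic hadron scattering, and the proof needs their conserved charges.

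Several questions remain:
\begin{itemize}
\item I proved a power law for the corrections to moments. For general continuous observables I proved convergence, without a rate.
\item The construction gives $\sum_a\int zD_a\,\dd z\le1$. Equality holds in the Schwinger limit, but I have not excluded a loss of momentum to $z=0$ in general. This is the deficit discussed in \cite{CR2}. Here it is fixed, in principle, by the $M_s$.
\item A quark mass destroys the conservation laws. Does factorization persist? The moments (\ref{eq:mom}) give a starting point for an expansion, and a benchmark for real-time simulations such as those of \cite{DL}.
\item Is there a substitute for (\ref{eq:N}) in four dimensions? One would need to approximate hadron counters by operators that are controlled at short distances, uniformly in the multiplicity.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{CS} J.~C.~Collins and D.~E.~Soper, Nucl.\ Phys.\ B194 (1982) 445.
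\bibitem{book} J.~Collins, \emph{Foundations of Perturbative QCD} (Cambridge University Press, 2011).
\bibitem{Collins} J.~Collins, PoS QCDEV2016 (2017) 003, arXiv:1610.09994.
\bibitem{CR1} J.~Collins and T.~C.~Rogers, \emph{Graphical structure of hadronization and factorization in hard collisions}, arXiv:1801.02704.
\bibitem{CR2} J.~Collins and T.~C.~Rogers, \emph{On the definition of fragmentation functions and the violation of sum rules}, arXiv:2309.03346.
\bibitem{CKS} A.~Casher, J.~Kogut and L.~Susskind, Phys.\ Rev.\ D10 (1974) 732.
\bibitem{Einhorn} M.~B.~Einhorn, Phys.\ Rev.\ D15 (1977) 3037.
\bibitem{JMX} Y.~Jia, Z.~Mo and X.~Xiong, \emph{Heavy quark fragmentation function in 't~Hooft model}, arXiv:2310.17640.
\bibitem{GZ} S.~Grieninger and I.~Zahed, \emph{Quasifragmentation functions in the massive Schwinger model}, arXiv:2406.01891.
\bibitem{GLM} M.~Gonzalez, K.~Lee and I.~Moult, \emph{Generalized detectors at colliders}, arXiv:2609.16114.
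\bibitem{HSZ} A.~Homrich, D.~Simmons-Duffin and G.~Y.~Zhou, \emph{Chaos on the mass shell}, arXiv:2611.03787.
\bibitem{DL} R.~Dempsey and K.~Lee, \emph{Detectors are all you need: strings and solitons in two-dimensional gauge theories}, arXiv:2612.06855.
\bibitem{HM} D.~M.~Hofman and J.~Maldacena, JHEP 05 (2008) 012.
\bibitem{DLS} M.~R.~Douglas, K.~Li and M.~Staudacher, \emph{Generalized two-dimensional QCD}, hep-th/9401062.
\bibitem{FF} B.~Feigin and E.~Frenkel, \emph{Integrals of motion and quantum groups}, hep-th/9310022.
\bibitem{BLZ} V.~V.~Bazhanov, S.~L.~Lukyanov and A.~B.~Zamolodchikov, Commun.\ Math.\ Phys.\ 177 (1996) 381.
\bibitem{OPE} Al.~B.~Zamolodchikov, Nucl.\ Phys.\ B348 (1991) 619; R.~Guida and N.~Magnoli, Nucl.\ Phys.\ B471 (1996) 361.
\bibitem{Zam} A.~B.~Zamolodchikov, Int.\ J.\ Mod.\ Phys.\ A4 (1989) 4235.
\bibitem{MW} B.~M.~McCoy and T.~T.~Wu, Phys.\ Rev.\ D18 (1978) 1259.
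\bibitem{E8} T.~R.~Klassen and E.~Melzer, Nucl.\ Phys.\ B338 (1990) 485; P.~Dorey, Nucl.\ Phys.\ B358 (1991) 654.
\bibitem{Kingman} J.~F.~C.~Kingman, J.\ London Math.\ Soc.\ 18 (1978) 374.
\bibitem{CM} J.~L.~Cardy and G.~Mussardo, Nucl.\ Phys.\ B410 (1993) 451.
\bibitem{Koz} K.~K.~Kozlowski, \emph{On convergence of form factor expansions in the infinite volume quantum Sinh-Gordon model in 1+1 dimensions}, arXiv:2007.01740.
\bibitem{Onsager} L.~Onsager, J.\ Phys.\ Chem.\ 43 (1939) 189.
\bibitem{formf} A.~Koubek and G.~Mussardo, Phys.\ Lett.\ B311 (1993) 193; H.~Babujian and M.~Karowski, J.\ Phys.\ A35 (2002) 9081.
\bibitem{Luk} S.~Lukyanov, \emph{Finite temperature expectation values of local fields in the sinh-Gordon model}, hep-th/0005027, Sec.~2 and App.~A.
\end{thebibliography}

\end{document}
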